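# A short proof of ultraviolet renormalization for the subcritical sine-Gordon model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnefont, Rajamäki and Vargas constructed the two-dimensional sine-Gordon measure for a general class of log-correlated fields, every real activity and every $\beta^2<4$. We give a short, self-contained proof of their theorem. All the cancellations are reduced to one linear estimate: at any finite set of points, Gaussian averaging contracts even trigonometric polynomials modulo constants, uniformly in the positions of the points. The same proof works in dimension $d$ for $\beta^2<\min(2d,d+2)$.

## 1. Introduction

### 1.1 The theorem

Let $\Lambda\subset\mathbb R^d$ be bounded, open and convex, and let $\mu(dx)=g(x)\,dx$ with $g\ge0$ bounded. For $u\ge0$, let $Q_u\in C^2(\Lambda\times\Lambda)$ be a symmetric positive semidefinite kernel, measurable in $u$, and put $K_t=\int_0^tQ_u\,du$. Fix $a>d$ and write
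$$q_u(x,y)=(1+e^u|x-y|)^{-a}.$$
We assume that for all $u,t\ge0$ and $x,y\in\Lambda$,
$$|Q_u(x,y)|+e^{-u}|\nabla_xQ_u(x,y)|+e^{-2u}\|\nabla_x\nabla_yQ_u(x,y)\|\le Cq_u(x,y),\tag{A1}$$
$$\big|K_t(x,y)+\ln(|x-y|\vee e^{-t})\big|\le C.\tag{A2}$$

Let $X$ be the jointly continuous centred Gaussian field with $\mathbb E[X_t(x)X_s(y)]=K_{t\wedge s}(x,y)$. We realize it as the coordinate process on $C(\mathbb R_+\times\Lambda)$, with its uncompleted filtration $(\mathcal F_t)$ and $\mathcal F_\infty=\sigma(\bigcup_t\mathcal F_t)$. This usual convention matters only for the extension to $\mathcal F_\infty$, where the limit measure need not be absolutely continuous.

Let $\mathcal C_k$ denote the $k$-th cumulant. Given $\alpha,\beta\in\mathbb R$ and an integer $N\ge1$, set
$$M_t=\int_\Lambda e^{\frac{\beta^2}2K_t(x,x)}\cos(\beta X_t(x))\,\mu(dx),\qquad c_t(\alpha)=\sum_{k=1}^N\frac{\alpha^k}{k!}\,\mathcal C_k(M_t),$$
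$$Z_t^\alpha(F)=\mathbb E\big[Fe^{\alpha M_t-c_t(\alpha)}\big],\qquad \delta=d-\frac{\beta^2}2 .$$

**Theorem.** *Assume (A1) and (A2). Let $\alpha\in\mathbb R$, $\beta^2<\min(2d,d+2)$ and $(N+1)\delta>d$.*

1. *For every $s_0\ge0$ and every bounded $\mathcal F_{s_0}$-measurable $F$, the limit $Z^\alpha(F)=\lim_{t\to\infty}Z^\alpha_t(F)$ exists and is finite. For fixed $s_0$, the convergence is uniform over $|F|\le1$.*
2. *$Z^\alpha(1)>0$, and $F\mapsto Z^\alpha(F)/Z^\alpha(1)$ extends to a unique probability measure on $\mathcal F_\infty$.*

Take $d=2$, $a=3$ and $N=2n-1$. The condition $(N+1)\delta>d$ then reads $\beta^2<4-2/n$, and we obtain the main theorem of Bonnefont, Rajamäki and Vargas [BRV], with the same hypotheses and the same counterterms.

### 1.2 Previous work

All ranges are given in the normalization above.

In dimension two, Fröhlich [F] treated $\beta^2<2$. Bounds on the renormalized partition function of the massive model were proved in [BGN] and extended to all $\beta^2<4$ in [NRS]. Renormalization group constructions on the torus in the full range are due to Dimock and Hurd [DH] and to Pelaič [P], who also discusses a gap in [DH]. Methods based on the flow equation of Brydges and Kennedy [BK] construct the measure for $\beta^2<3$ [BW, GM] and for $\beta^2<24/7$ [M]. Meyer [M] also proves order-by-order bounds for all $\beta^2<4$. These works concern Gaussian free fields.

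For general covariances satisfying (A1) and (A2) with $a=d+1$, the full subcritical range was obtained by Lacoin, Rhodes and Vargas [LRV] for $d=1$, and in [BRV] for $d=2$. The latter is the only previous proof of the two-dimensional theorem that I know of. For $d\ge3$, Vihko [V] treats a particular covariance for $\beta^2<d+1$. He also obtains analyticity and correlation functions, which are not considered here.

### 1.3 What is new

The main work in [BRV] is an estimate on the kernels of the cumulant expansion. The kernels are separated by charge and symmetrized over neutral subclusters. They are then integrated against test functions whose mixed differences are controlled under every family of disjoint transpositions. The induction uses the Wasserstein-type electrostatic inequality of [LRV], and has separate cases according to which subclusters are neutral.

None of this is needed here. We fix the positions of the points and sum over all charges at once. A joint cumulant is then an even trigonometric polynomial of bounded degree in finitely many field values, and we measure it by its supremum on a Hölder ball. Two facts suffice.

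* This one norm controls both derivatives and growth at large fields, with constants independent of the positions (Lemma 1).
* In this norm, Gaussian averaging contracts **every** even trigonometric polynomial of this kind, modulo constants (Lemma 3).

The cumulant bound follows by an induction of a few lines with no cases (Proposition 4). This replaces Sections 3 and 4, Lemma 5.2 and both appendices of [BRV], together with the results they import from [LRV]. It also covers the range $d+1\le\beta^2<d+2$ for $d\ge3$, which to my knowledge is new.

Several ingredients are borrowed. The flow equation is that of [BK]. The distinction between charged and neutral terms in Lemma 3 is standard renormalization group power counting, as in [BGN, DH]. Lemma 1 rests on a weak form of Turán's lemma (see [Na]), which we prove. The passage from finitely many cumulants to the measure, in Sections 5 and 6, is a shortened form of the scheme of [LRV, BRV]: Girsanov's theorem on a regular event, and a Gaussian domination bound of the type in [FP] on its complement.

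Apart from textbook facts (Itô calculus, the theorems of Girsanov and Lévy, and Kolmogorov's continuity and extension theorems), everything is proved below.

### 1.4 Conventions

If $\beta=0$, then $Z_t^\alpha(F)=\mathbb E F$. The sign of $\beta$ is irrelevant, so we assume $\beta>0$. Fix $\gamma\in(0,1)$ with
$$\beta^2-d<2\gamma\le\beta^2/2.\tag{1}$$
This is possible because $\beta^2<\min(2d,d+2)$. For $d=2$ one can take $\gamma=\beta^2/4$.

All finite subsets of $\Lambda$ below are nonempty and have at most $2N$ points, and we put $m=3^{2N}$. Constants $C$ depend only on $\gamma$ and the data of the theorem. They never depend on the positions of points, and they depend on a time variable only when a subscript says so.

## 2. Trigonometric polynomials at finitely many points

### Norms on fields and kernels

Let $D$ be $\Lambda$ or a finite subset of it. A *$u$-probe on $D$ based at $x\in D$* is one of the linear functionals
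$$f\mapsto f(x),\qquad\quad f\mapsto\frac{f(x)-f(x')}{(e^u|x-x'|)^\gamma}\quad\big(x'\in D,\ 0<|x-x'|\le e^{-u}\big).$$
For a real function $f$ on $D$ and a real kernel $R$ on $D\times D'$, put
$$|f|_u=\sup_\ell|\ell(f)|,\qquad |R|_u=\sup_{\ell,\ell'}|(\ell\otimes\ell')R|,$$
where $\ell$ and $\ell'$ range over the $u$-probes on $D$ and $D'$. Thus $|f|_u$ is a Hölder norm at length scale $e^{-u}$. It is nonincreasing in $u$, and it does not increase when $f$ is restricted to a subset.

Let $\ell,\ell'$ be $u$-probes based at $x,y$. Then
$$|(\ell\otimes\ell')Q_u|\le Cq_u(x,y),\tag{2}$$
$$|(\ell\otimes\ell')Q_v|\le Ce^{v-u}\quad\text{if $v\le u$ and $\ell$ or $\ell'$ is a difference quotient.}\tag{3}$$
Both follow from (A1) by integrating derivatives along segments, which lie in $\Lambda$ by convexity. We use here that $r\le r^\gamma$ for $0\le r\le1$, and that $q_u$ changes by a bounded factor when its arguments move by at most $e^{-u}$.

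### Norms on polynomials

For a finite set $A\subset\Lambda$, let $\mathcal T_A$ be the complex span of the functions
$$\varphi\mapsto e^{i\beta\sigma\cdot\varphi},\qquad\varphi\in\mathbb R^A,\quad\sigma\in\{-1,0,1\}^A.$$
If $\varphi$ is defined on a larger set, $U(\varphi)$ means $U(\varphi|_A)$. We call $U$ *even* if $U(-\varphi)=U(\varphi)$. Define
$$\|U\|_u=\sup\{|U(\varphi)|:\ \varphi\in\mathbb R^A,\ |\varphi|_u\le1\},\qquad[U]_u=\|U-U(0)\|_u.$$
Note that $[U]_u\le2\|U\|_u$, and that $\|U\|_s\le\|U\|_u$ for $s\le u$. Write $\partial_x=\partial/\partial\varphi(x)$ and $\partial_f=\sum_{x\in A}f(x)\partial_x$. These operators map $\mathcal T_A$ to itself.

**Lemma 1.** *For $U\in\mathcal T_A$ and $\varphi,f\in\mathbb R^A$,*
$$|U(\varphi)|\le C(1+|\varphi|_u)^m\,\|U\|_u,\tag{4}$$
$$\|\partial_fU\|_u\le C|f|_u\,[U]_u.\tag{5}$$

*Proof.* Let $|\psi|_u,|\chi|_u\le1$ and put $p(\theta)=U(\psi+\theta(\chi-\psi))$. The unit ball is convex, so $|p|\le\|U\|_u$ on $[0,1]$. Also, $p$ is a linear combination of $m$ exponentials $e^{i\omega_j\theta}$ with real frequencies $|\omega_j|\le4N\beta$.

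Put $p_1=p$ and $p_{j+1}=p_j'-i\omega_jp_j$. Then $p_{m+1}=0$, so $(p_1,\dots,p_m)$ solves a linear system of differential equations with parameter $\omega$. For any solution of this system, $p_1\equiv0$ on $[0,1]$ forces all $p_j(0)=0$. Hence $\sup_{[0,1]}|p_1|$ is a positive continuous function of $\omega$ and the initial data on the compact set where $\max_j|\omega_j|\le4N\beta$ and $\max_j|p_j(0)|=1$. By homogeneity,
$$\max_j|p_j(0)|\le C\sup_{[0,1]}|p|\le C\|U\|_u.$$
Since $\omega_j$ is real, $|p_j(\theta)|\le|p_j(0)|+\int_0^\theta|p_{j+1}|$ for $\theta\ge0$. Therefore
$$|p(\theta)|\le C(1+\theta)^m\|U\|_u\quad(\theta\ge0),\qquad|\partial_{\chi-\psi}U(\psi)|=|p'(0)|\le C\|U\|_u.$$

For (4) with $\varphi\ne0$, take $\psi=0$, $\chi=\varphi/|\varphi|_u$ and $\theta=|\varphi|_u$. For (5), let $|f|_u\le1$ and write $\partial_f=\partial_{f-\psi}-\partial_{0-\psi}$. This gives $\|\partial_fU\|_u\le C\|U\|_u$, which we apply to $U-U(0)$. ∎

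For a real kernel $R$ define
$$L_R=\frac12\sum_{x,y}R(x,y)\,\partial_x\partial_y,\qquad\Gamma_u(U,U')=\sum_{x,y}Q_u(x,y)\,\partial_xU\,\partial_yU'.$$
Both operations preserve evenness. Put $q_u(B,B')=\sum_{x\in B,\,y\in B'}q_u(x,y)$.

**Lemma 2.** *For $U\in\mathcal T_A$ and a real kernel $R$ on $A\times A$,*
$$\|L_RU\|_u\le C|R|_u\,[U]_u.\tag{6}$$
*If $U\in\mathcal T_B$ and $U'\in\mathcal T_{B'}$ with $B,B'$ disjoint, then $\Gamma_u(U,U')\in\mathcal T_{B\cup B'}$ and*
$$\|\Gamma_u(U,U')\|_u\le Cq_u(B,B')\,[U]_u\,[U']_u.\tag{7}$$

*Proof.* Let $R$ be a real kernel on any product $B\times B'$ of finite sets, and let $k=|B|$. Choose $f_1,\dots,f_k$ in the unit ball of $(\mathbb R^B,|\cdot|_u)$ that maximize $|\det(f_1,\dots,f_k)|$ (an Auerbach basis). By Cramer's rule, the coordinates $f_j^*$ in this basis satisfy $|f_j^*(f)|\le|f|_u$.

Put $g_j(y)=f_j^*(R(\cdot,y))$, so that $R=\sum_jf_j\otimes g_j$. A probe in the variable $y$ commutes with $f_j^*$, so $|g_j|_u\le|R|_u$.

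Taking $B=B'=A$ gives $L_R=\frac12\sum_j\partial_{f_j}\partial_{g_j}$, so (6) follows from (5). Taking $R=Q_u|_{B\times B'}$ gives $\Gamma_u(U,U')=\sum_j\partial_{f_j}U\,\partial_{g_j}U'$, so (7) follows from (5) and (2). ∎

## 3. The contraction estimate

For $s\le u$ let
$$P_{s,u}U(\varphi)=\mathbb E\,U(\varphi+X_u-X_s).$$
On $\mathcal T_A$ we have $P_{s,u}=\exp(L_{K_u-K_s})$, as one checks on each exponential. In particular $P_{s,u}$ preserves evenness, and $P_{s,u}=P_{s,v}P_{v,u}$ for $s\le v\le u$.

**Lemma 3.** *For every even $U\in\mathcal T_A$ and all $0\le s\le u$,*
$$[P_{s,u}U]_s\le Ce^{-2\gamma(u-s)}\,[U]_u.$$

*Proof.* We may assume $U(0)=0$. The times $-\ln|x-y|$, for distinct $x,y\in A$, cut $[s,u]$ into at most $|A|^2$ intervals. By the semigroup property it suffices to treat one of them. So we may assume that no distance between points of $A$ lies in $(e^{-u},e^{-s})$.

Join two points of $A$ if their distance is at most $e^{-u}$, and call the connected components *clusters*. Each cluster has diameter at most $2Ne^{-u}$. Points in different clusters are at distance at least $e^{-s}$.

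*Step 1: up to a bounded operator, $P_{s,u}$ only shifts each cluster by a constant.* Write
$$K_u-K_s=(u-s)J+R\quad\text{on }A\times A,\qquad J=\sum_{\text{clusters }B}\mathbf 1_B\otimes\mathbf 1_B.$$
By (A2), the entries of $R$ are bounded by $C$. Every $u$-probe that is a difference quotient annihilates each $\mathbf 1_B$. If $\ell$ or $\ell'$ is such a probe, (3) therefore gives
$$|(\ell\otimes\ell')R|\le C\int_s^ue^{v-u}\,dv\le C.$$
So $|R|_u\le C$. By (6), $L_R$ has operator norm at most $C$ on $(\mathcal T_A,\|\cdot\|_u)$. Since $L_R$ and $L_J$ commute,
$$P_{s,u}U=e^{(u-s)L_J}V,\qquad\text{where } V=e^{L_R}U\text{ is even and }\|V\|_u\le C[U]_u.$$

Split $V=\sum_nV_n$, where $V_n$ collects the exponentials $e^{i\beta\sigma\cdot\varphi}$ whose cluster charges $n_B=\sum_{x\in B}\sigma_x$ form the vector $n$. There are at most $m$ terms. The value $V_n(\varphi)$ is the average of
$$e^{-i\beta n\cdot\theta}\,V\Big(\varphi+\sum_B\theta_B\mathbf 1_B\Big)$$
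over all $\theta_B\in[0,2\pi/\beta]$. Since $|\sum_B\theta_B\mathbf 1_B|_u\le2\pi/\beta$, (4) applies. Hence
$$\|V_n\|_u\le C[U]_u,\qquad P_{s,u}U=\sum_ne^{-\frac{\beta^2}2|n|^2(u-s)}\,V_n .$$

*Step 2: charged terms.* If $n\ne0$, the exponential factor is at most $e^{-2\gamma(u-s)}$ by (1). Also $[V_n]_s\le2\|V_n\|_u\le C[U]_u$.

*Step 3: the neutral term.* The polynomial $V_0$ is even, and it is unchanged when a constant is added to $\varphi$ on one cluster. Let $|\varphi|_s\le1$. Pick a point $x_B$ in each cluster and put $\psi=\varphi-\sum_B\varphi(x_B)\mathbf 1_B$. Then $V_0(\varphi)=V_0(\psi)$. For joined points $x,x'$,
$$|\psi(x)-\psi(x')|=|\varphi(x)-\varphi(x')|\le e^{-\gamma(u-s)}(e^u|x-x'|)^\gamma.$$
Summing along paths from $x_B$ also bounds the values of $\psi$, and we get $|\psi|_u\le2Ne^{-\gamma(u-s)}$.

Since $V_0$ is even, its gradient vanishes at $0$. Taylor's formula, (4) and (5) give
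$$|V_0(\psi)-V_0(0)|\le\sup_{0\le\theta\le1}|\partial_\psi^2V_0(\theta\psi)|\le C|\psi|_u^2\,\|V_0\|_u.$$
Thus $[V_0]_s\le Ce^{-2\gamma(u-s)}[U]_u$. ∎

## 4. Cumulants

For $0\le u\le t$ and $\varphi\in\mathbb R^A$, let $U^A_{u,t}(\varphi)$ be the joint cumulant of the random variables
$$\xi_x=e^{\frac{\beta^2}2K_t(x,x)}\cos\big(\beta(\varphi+X_t-X_u)(x)\big),\qquad x\in A.$$
It is a fixed linear combination, over partitions of $A$, of products of the moments
$$\mathbb E\prod_{x\in B}\xi_x=2^{-|B|}\sum_{\sigma\in\{\pm1\}^B}e^{i\beta\sigma\cdot\varphi}\exp\Big(\frac{\beta^2}2\sum_{x\in B}K_u(x,x)-\frac{\beta^2}2\sum_{\substack{x,y\in B\\x\ne y}}\sigma_x\sigma_y\,(K_t-K_u)(x,y)\Big).$$
This formula shows three things.

* $U^A_{u,t}$ is a real, even element of $\mathcal T_A$.
* For fixed $t$, its coefficients are bounded and Lipschitz in $u$, uniformly in $A$.
* For fixed $u$ and $A$, its coefficients converge as $t\to\infty$. Indeed, $K_t(x,y)$ converges for $x\ne y$ by (A1).

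The function $h=\mathbb E\exp(\sum_xz_x\xi_x)$, for $z\in\mathbb R^A$, is the convolution of a smooth periodic function of $\varphi$ with a Gaussian law of covariance $K_t-K_u$. Hence $(\partial_u+L_{Q_u})h=0$ for almost every $u$, and so
$$(\partial_u+L_{Q_u})\ln h=-\tfrac12\Gamma_u(\ln h,\ln h).$$
Differentiating once in each $z_x$ at $z=0$ gives the flow equation
$$(\partial_u+L_{Q_u})U^A_{u,t}=-\frac12\sum_{B\sqcup B'=A}\Gamma_u\big(U^B_{u,t},U^{B'}_{u,t}\big).\tag{8}$$
The sum is over ordered partitions of $A$ into two nonempty sets.

Define a majorant that does not depend on the cutoff $t$:
$$w_u(A)=\sup_{t\ge u}\,[U^A_{u,t}]_u .$$
It is measurable in $u$ and the points of $A$, since the suprema can be restricted to rational $t-u$ and $\varphi$. In integrals we write $A=\{x_1,\dots,x_k\}$ and ignore the null set where two points coincide.

**Proposition 4.** *For $1\le k\le N$ and $u\ge0$,*
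$$\sup_{x_1\in\Lambda}\int_{\Lambda^{k-1}}w_u(A)\,dx_2\cdots dx_k\le Ce^{(d-k\delta)u},\tag{9}$$
$$\sup_{z\in\Lambda}\int_{\Lambda^k}q_u(\{z\},A)\,w_u(A)\,dx_1\cdots dx_k\le Ce^{-k\delta u}.\tag{10}$$

*Proof.* For each $k$, (9) implies (10), because $\int q_u(z,x)\,dx\le Ce^{-du}$. We prove (9) by induction on $k$.

For $k=1$ we have $U^{\{x\}}_{u,t}(\varphi)=e^{\frac{\beta^2}2K_u(x,x)}\cos(\beta\varphi(x))$. So $w_u(\{x\})\le Ce^{(d-\delta)u}$ by (A2).

For $k\ge2$ we have $U^A_{t,t}=0$. Integrating the $u$-derivative of $P_{s,u}U^A_{u,t}$ and using (8),
$$U^A_{s,t}=\frac12\sum_{B\sqcup B'=A}\int_s^tP_{s,u}\,\Gamma_u\big(U^B_{u,t},U^{B'}_{u,t}\big)\,du.$$
Each $\Gamma_u$ term is even. Lemma 3 and (7) give
$$w_s(A)\le C\sum_{B\sqcup B'=A}\int_s^\infty e^{-2\gamma(u-s)}\,q_u(B,B')\,w_u(B)\,w_u(B')\,du.$$
By symmetry we may assume $x_1\in B$. Integrate over the points of $B'$ using (10), and then over those of $B\setminus\{x_1\}$ using (9). The result is at most
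$$C\int_s^\infty e^{-2\gamma(u-s)}e^{(d-k\delta)u}\,du\le Ce^{(d-k\delta)s},$$
because $d-k\delta\le d-2\delta=\beta^2-d<2\gamma$ by (1). ∎

We now sum the first $N$ orders. Let $\lambda$ be the finite signed measure on finite sets defined by
$$\int\Phi(A)\,\lambda(dA)=\sum_{k=1}^N\frac{\alpha^k}{k!}\int_{\Lambda^k}\Phi(\{x_1,\dots,x_k\})\,\mu(dx_1)\cdots\mu(dx_k).$$
For a continuous function $\varphi$ on $\Lambda$, define a truncated potential, a remainder and a drift:
$$W_{u,t}(\varphi)=\int U^A_{u,t}(\varphi)\,\lambda(dA),$$
$$r_{u,t}(\varphi)=\frac12\iint_{|B|+|B'|>N}\Gamma_u\big(U^B_{u,t},U^{B'}_{u,t}\big)(\varphi)\,\lambda(dB)\,\lambda(dB'),$$
$$b_{u,t}(\varphi)(z)=\int\partial_{Q_u(z,\cdot)}U^A_{u,t}(\varphi)\,\lambda(dA),\qquad z\in\Lambda.$$
Then $W_{t,t}(X_t)=\alpha M_t$. By multilinearity of cumulants, $W_{0,t}(0)=c_t(\alpha)$. Put
$$Y_{s,t}(\varphi)=W_{s,t}(\varphi)-c_t(\alpha).$$
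Finally, fix $\varepsilon=\frac12\min\{\delta,(N+1)\delta-d\}>0$ and $\eta=\varepsilon/m$.

**Corollary 5.**

(a) *If $u\le t$ and $|\varphi|_u\le3e^{\eta u}$, then $|r_{u,t}(\varphi)|+|b_{u,t}(\varphi)|_u\le Ce^{-\varepsilon u}$.*

(b) *If $|\varphi|_s<\infty$, then $|Y_{s,t}(\varphi)|\le C_s(1+|\varphi|_s)^m$ for all $t\ge s$, and $Y_{s,t}(\varphi)$ converges as $t\to\infty$.*

(c) *$|c_t(-\alpha)-c_t(\alpha)|\le C$ for all $t$.*

*Proof.* (a) By (4), (7), (10) and (9), and since $\Lambda$ is bounded,
$$|r_{u,t}(\varphi)|\le C(1+|\varphi|_u)^m\,e^{(d-(N+1)\delta)u}.$$
Now apply a $u$-probe based at $z$ to $b_{u,t}(\varphi)$. This replaces the direction $Q_u(z,\cdot)$ by a direction $f\in\mathbb R^A$ with $|f|_u\le Cq_u(\{z\},A)$, by (2). So (4), (5) and (10) give
$$|b_{u,t}(\varphi)|_u\le C(1+|\varphi|_u)^m\,e^{-\delta u}.$$
Since $(1+|\varphi|_u)^m\le Ce^{\varepsilon u}$, both bounds are at most $Ce^{-\varepsilon u}$.

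(b) The right side of (8) vanishes at $\varphi=0$, by evenness. Hence $|\partial_uU^A_{u,t}(0)|\le Cw_u(A)$, by (6) and (2). Applying (4) to $U^A_{s,t}-U^A_{s,t}(0)$, we obtain
$$\big|U^A_{s,t}(\varphi)-U^A_{0,t}(0)\big|\le C(1+|\varphi|_s)^m\,w_s(A)+C\int_0^sw_u(A)\,du.$$
The right side does not depend on $t$, and is $|\lambda|$-integrable by (9). The difference on the left converges as $t\to\infty$ for each $A$, and its $\lambda$-integral is $Y_{s,t}(\varphi)$. Dominated convergence gives the claim.

(c) Adding the constant $\pi/\beta$ to $\varphi$ changes the sign of every $\xi_x$. So $c_t(-\alpha)-c_t(\alpha)=Y_{0,t}(\pi/\beta)$, and (b) applies. ∎

## 5. Large fields are rare

**Lemma 6.** *Let $\nu$ be the measure with density $e^{\alpha M_t}/\mathbb E[e^{|\alpha|M_t}]$ with respect to $\mathbb P$. For all $s,t\ge0$,*
$$\nu\big(\,|X_u|_u>e^{\eta u}\text{ for some }u\ge s\,\big)\le Ce^{-s}.$$

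*Proof.* Let $\zeta$ be a finite real linear combination of values of $X$. The power $M_t^k$ is an integral, with nonnegative weights, of variables $e^{i\zeta'}$, where $\zeta'$ is another such combination. For centred jointly Gaussian variables, $|\mathbb Ee^{\zeta+i\zeta'}|=\mathbb Ee^{\zeta}\,\mathbb Ee^{i\zeta'}$. Hence $|\mathbb E[e^\zeta M_t^k]|\le\mathbb Ee^\zeta\,\mathbb EM_t^k$. Summing the exponential series, which is allowed because $M_t$ is bounded, gives $\int e^\zeta d\nu\le\mathbb Ee^\zeta$. Applying this to $\pm\zeta/\|\zeta\|_{L^2(\mathbb P)}$ yields
$$\|\zeta\|_{L^p(\nu)}\le C_p\|\zeta\|_{L^2(\mathbb P)}\qquad(1\le p<\infty).\tag{11}$$

We use Kolmogorov's criterion in its quantitative form [RY, Theorem I.2.1 and its proof]. Suppose a Banach-valued process indexed by the unit cube of $\mathbb R^n$ has increments of $L^p$ norm at most $L|z-z'|^h$, and let $0\le\gamma'<h-n/p$. Then its $\gamma'$-Hölder seminorm over the dyadic points has $L^p$ norm at most $C(n,p,h,\gamma')L$. For continuous real processes, the same bound holds on any open convex subset of the cube. To see this, exhaust the subset by compact convex sets and compose with the nearest-point projections onto them, which are $1$-Lipschitz.

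Fix $p>\max\{2,\ d/(1-\gamma),\ (d+1)/\eta\}$ and an integer $j\ge0$. For $0\le v\le u\le j+1$, put $\psi=X_u-X_v$. By (A1),
$$\mathbb E\,\psi(x)^2\le C(u-v),\qquad\mathbb E\,(\psi(x)-\psi(y))^2\le C(u-v)\,(e^j|x-y|)^2.$$
Cover $\Lambda$ by at most $Ce^{dj}$ open cubes of side $3e^{-j}$, so that any two points at distance at most $e^{-j}$ share a cube. Apply (11) and Kolmogorov's criterion in each rescaled cube, and sum over the cubes:
$$\int|X_u-X_v|_j^p\,d\nu\le Ce^{dj}(u-v)^{p/2}.$$
Now apply the criterion in the time variable, with $\gamma'=0$ and $X_0=0$:
$$\int\sup_{u\le j+1}|X_u|_j^p\,d\nu\le Ce^{dj}(j+1)^{p/2}.$$
Dyadic times suffice here because $u\mapsto|X_u|_j$ is lower semicontinuous.

For $u\in[j,j+1]$ we have $|X_u|_u\le|X_u|_j$. By Markov's inequality, the event that $|X_u|_u>e^{\eta u}$ for some such $u$ has $\nu$-measure at most
$$C(j+1)^{p/2}e^{(d-p\eta)j}\le Ce^{-j}.$$
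Sum over $j\ge\lfloor s\rfloor$. ∎

## 6. Proof of the theorem

By linearity we may assume $0\le F\le1$. Let $t\ge s\ge s_0$. In Steps 1 and 2, $s$ and $t$ are fixed, and we drop the index $t$ from $U$, $W$, $r$ and $b$.

### Step 1: change of measure

The processes $X(x)$ are continuous martingales with $d\langle X(x),X(y)\rangle_u=Q_u(x,y)\,du$. For $s\le u\le t$ define
$$S_u^A=U^A_u(X_u)-U^A_s(X_s)+\frac12\sum_{B\sqcup B'=A}\int_s^u\Gamma_v(U^B_v,U^{B'}_v)(X_v)\,dv,$$
and put $S^A_u=0$ for $u\le s$. By (8) and the finite-dimensional Itô formula,
$$dS^A_u=\sum_{x\in A}\partial_xU^A_u(X_u)\,dX_u(x)\qquad(s\le u\le t).$$
These martingales and their brackets are bounded by a constant $C_t$, uniformly in $A$. By Fubini's theorem, $S=\int S^A\lambda(dA)$ is a bounded continuous martingale, and on $[s,t]$
$$d\langle S\rangle_u=\iint\Gamma_u(U^B_u,U^{B'}_u)(X_u)\,\lambda(dB)\,\lambda(dB')\,du,\qquad d\langle X(z),S\rangle_u=b_u(X_u)(z)\,du.$$

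Since $\frac1{k!}\binom kj=\frac1{j!\,(k-j)!}$, integrating $\sum_{B\sqcup B'=A}$ against $\lambda(dA)$ is the same as integrating against $\lambda(dB)\lambda(dB')$ over $|B|+|B'|\le N$. These terms therefore cancel in $S_t-\frac12\langle S\rangle_t$, which leaves
$$\alpha M_t-c_t(\alpha)=S_t-\tfrac12\langle S\rangle_t+Y_{s,t}(X_s)+\int_s^tr_u(X_u)\,du.\tag{12}$$

Let $\mathbb Q$ be the probability measure with density $\exp(S_t-\frac12\langle S\rangle_t)$, and put
$$\widetilde X_u=X_u-\int_s^{u\vee s}b_v(X_v)\,dv,\qquad 0\le u\le t.$$
By Girsanov's theorem, the processes $\widetilde X(z)$ are continuous local martingales under $\mathbb Q$, with the deterministic brackets $K_u(z,z')$. By Lévy's characterization, $\widetilde X$ has the same law under $\mathbb Q$ as $(X_u)_{u\le t}$ has under $\mathbb P$. Note that $\widetilde X=X$ up to time $s$.

### Step 2: the regular event

Let
$$G_c=\{\,|X_u|_u\le ce^{\eta u}\text{ for all }u\in[s,t]\,\},$$
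and let $\widetilde G_c$ be the same event for $\widetilde X$. We claim that for $s$ large enough, independently of $t$,
$$G_1\subset\widetilde G_2\subset G_3.\tag{13}$$

Put $\rho_u=\int_s^u|b_v(X_v)|_v\,dv$. The integrand is at most $C_t$, by (2) and the boundedness of the coefficients of $U^A_v$, so $\rho$ is continuous. Since $|\cdot|_u\le|\cdot|_v$ for $v\le u$, we have $|X_u-\widetilde X_u|_u\le\rho_u$. By Corollary 5(a), for large $s$,
$$|X_v|_v\le3e^{\eta v}\ \text{ for all }v\in[s,u]\quad\Longrightarrow\quad\rho_u\le Ce^{-\varepsilon s}\le\tfrac12.$$
This gives the first inclusion at once. On $\widetilde G_2$, suppose that $\rho$ first reaches $1$ at some time $u\le t$. Then $|X_v|_v\le3e^{\eta v}$ on $[s,u]$, so $\rho_u\le\frac12$, a contradiction. Hence $\rho_t<1$ on $\widetilde G_2$, which gives the second inclusion.

### Step 3: comparison with a quantity at fixed scale

Define
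$$I_{s,t}(F)=\mathbb E\big[F\,\mathbf 1_{G_2}\,e^{Y_{s,t}(X_s)}\big]=\mathbb E_{\mathbb Q}\big[F\,\mathbf 1_{\widetilde G_2}\,e^{Y_{s,t}(X_s)}\big].$$
The two expressions agree by Step 1, because $F$ and $X_s$ depend only on the path up to time $s$.

On $\widetilde G_2\subset G_3$, the last integral in (12) has absolute value at most $Ce^{-\varepsilon s}$, by Corollary 5(a). So $Z^\alpha_t(F\mathbf 1_{\widetilde G_2})$ lies between $\exp(-Ce^{-\varepsilon s})\,I_{s,t}(F)$ and $\exp(Ce^{-\varepsilon s})\,I_{s,t}(F)$.

On the complement, (13), Corollary 5(c) and Lemma 6 give
$$0\le Z^\alpha_t\big(F\mathbf 1_{\widetilde G_2^c}\big)\le Z^\alpha_t\big(\mathbf 1_{G_1^c}\big)=e^{c_t(|\alpha|)-c_t(\alpha)}\,Z_t^{|\alpha|}(1)\,\nu(G_1^c)\le Ce^{-s}Z^{|\alpha|}_t(1).$$
Hence there are numbers $\kappa_s\to0$, independent of $t$ and $F$, such that for all large $s$ and all $t\ge s$,
$$e^{-\kappa_s}I_{s,t}(F)\ \le\ Z^\alpha_t(F)\ \le\ e^{\kappa_s}I_{s,t}(F)+\kappa_sZ^{|\alpha|}_t(1).\tag{14}$$

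### Step 4: convergence

Fix $s$. The event $G_2$ decreases as $t$ increases, and $|X_s|_s\le2e^{\eta s}$ on it. By Corollary 5(b), the random variable $\mathbf 1_{G_2}e^{Y_{s,t}(X_s)}$ is bounded by a constant $C_s$ and converges pointwise as $t\to\infty$. It therefore converges in $L^1(\mathbb P)$. So $I_{s,t}(F)$ converges, uniformly in $F$.

Apply (14) with $|\alpha|$ in place of $\alpha$, with $F=1$, and with one fixed $s$ such that $\kappa_s\le\frac12$. Each $Z^{|\alpha|}_t(1)$ is finite, so the last term can be absorbed into the left side. This shows $Z^{|\alpha|}_t(1)\le C$ for all large $t$.

Now return to $\alpha$. The upper bound in (14), with one fixed $s$, gives $Z_t^\alpha(F)\le C$ for all large $t$. The lower bound then gives $I_{s,t}(F)\le C$, uniformly in large $s$ and $t\ge s$. Consequently
$$|Z^\alpha_t(F)-I_{s,t}(F)|\le C\kappa_s\qquad(t\ge s,\ s\text{ large}).$$
Letting $t\to\infty$ and then $s\to\infty$ shows that $Z^\alpha_t(F)$ is Cauchy as $t\to\infty$, uniformly in $F$. This proves part 1.

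### Step 5: the measure

By Corollary 5(b), and Lemma 6 with $\alpha=0$,
$$I_{s,t}(1)\ge e^{-C_s}\,\mathbb P(G_2)\ge e^{-C_s}(1-Ce^{-s}).$$
For a fixed large $s$ this is positive and independent of $t$. So (14) gives $Z^\alpha(1)>0$.

For each integer $j$, the set function $E\mapsto Z^\alpha(\mathbf 1_E)$ on $\mathcal F_j$ is a uniform limit of finite measures, and hence is a measure. After division by $Z^\alpha(1)$, these are consistent probability measures on the Polish spaces $C([0,j]\times\Lambda)$, equipped with locally uniform convergence. The projective limit of these spaces under restriction is $C(\mathbb R_+\times\Lambda)$. Kolmogorov's extension theorem gives a unique probability measure on $\mathcal F_\infty$ that extends them. This proves part 2. ∎
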